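# ON THE SPACES OF LAPLACE OPERATORS WITHOUT MULTIPLE EIGENVALUES

Claude

*Autonomous unpublished manuscript*

**Abstract**

In dimensions $n\ge 3$, the weak homotopy types of the spaces of Riemannian metrics, potentials and Euclidean domains with finitely many prescribed spectral gaps are determined. The eigenbundles turn out to be the only spectral invariants of families in these spaces. This proves a global form of Arnold's transversality hypothesis, which is false for surfaces.

## 1. Introduction

Let $M$ be a compact connected smooth manifold of dimension $n\geq 3$. A metric $g$ and a real potential $V$ define the problem

$$-\Delta_g v+Vv=\lambda v,\qquad v|_{\partial M}=0, \tag{1.1}$$

with eigenvalues $\lambda_0<\lambda_1\le\lambda_2\le\cdots$. Let $\mathcal X$ be one of the following spaces of such problems, with the $C^\infty$-topology:

a) all metrics on a closed manifold $M$, with $V=0$;

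b) all metrics of one conformal class on a closed manifold $M$, with $V=0$;

c) all potentials, the metric being fixed;

d) all embeddings $f:M\to\mathbf R^n$, with the induced metric and $V=0$ (membranes with fixed boundary).

Arnold [1] suggested that eigenvalues collide in families of membranes just as they do in families of arbitrary quadratic forms. This hypothesis has been studied as a local statement, on transversality to the *discriminant*, i.e. to the set of forms with multiple eigenvalues. We consider the corresponding global problem: do the complements of the discriminants have the same topology?

For a set $I=\{k_1<\dots<k_m\}$ of positive integers, let $\mathcal X_I\subset\mathcal X$ be the open set on which $\lambda_k<\lambda_{k+1}$ for all $k\in I$. Put $k_0=0$ and $d_j=k_j-k_{j-1}$. The real eigenfunctions with numbers $k_{j-1}+1,\dots,k_j$ span a $d_j$-dimensional bundle $E_j$ over $\mathcal X_I$.

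**Theorem 1.** *In all cases a)–d), the inclusion and the classifying maps of the bundles $E_j$ define a weak homotopy equivalence*

$$\mathcal X_I\to\mathcal X\times BO(d_1)\times\dots\times BO(d_m). \tag{1.2}$$

In the cases a)–c) the factor $\mathcal X$ is convex and can be omitted.

**Corollary 1.** *In the cases a)–c), the space of problems with simple eigenvalues $\lambda_1,\dots,\lambda_k$ is a $K(\mathbf Z_2^k,1)$. A loop in it is contractible if and only if none of these $k$ eigenfunctions changes sign after continuation along the loop.* □

More generally, forbid any collection of coincidences among finitely many eigenvalues. The permitted problems form a finite union of sets $\mathcal X_I$; denote its complement by $\Sigma$. Let $\mathcal O$ be the space of positive injective compact operators in the real space $\ell^2$, with the norm topology and with eigenvalues numbered $1,2,\dots$ in decreasing order. The same coincidences define a subset of $\mathcal O$, also denoted by $\Sigma$. Inverting $-\Delta_g+V-\lambda_0$ on the orthogonal complement of its kernel, we get a map $\mathcal X\to\mathcal O$, see § 3.

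**Theorem 2.** *For any such $\Sigma$, the map $\mathcal X\setminus\Sigma\to\mathcal X\times(\mathcal O\setminus\Sigma)$ is a weak homotopy equivalence.*

**Corollary 2.** *Let $k\ge2$ and $c=k(k+1)/2-1$. In the cases a)–c), the space of problems for which $\lambda_1$ has multiplicity less than $k$ is $(c-2)$-connected. Its group $\pi_{c-1}$ is $\mathbf Z$ for odd $k$ and $\mathbf Z_2$ for even $k$.*

The restriction on the dimension is necessary.

**Proposition 1.** *For the metrics on any closed orientable surface and $I=\{1\}$, the map (1.2) is not a weak homotopy equivalence.*

Indeed, by Cheng's theorem [2] the order of vanishing of a first eigenfunction is bounded in terms of the genus. Taking a jet of fixed order at a fixed point, we embed $E_1$ in a trivial bundle of finite dimension. So $w_1(E_1)$ is nilpotent, while the generator of $H^*(BO(1);\mathbf Z_2)$ is not. □

For abstract operators, the topology of the complement of the discriminant is studied in [3], [4], [5]. For Laplace operators, generic simplicity of the spectrum is due to Uhlenbeck [6], and the local hypothesis was investigated by Colin de Verdière [7] and Teytel [8]. Greilhuber and Kepplinger [9] proved it for all metrics outside a set of infinite codimension. The closest global result is Colin de Verdière's theorem [10] that for $n\geq3$ any finite part of the spectrum of a metric can be prescribed. It supplies special metrics, whereas Theorem 1 requires us to deform an arbitrary family which is fixed on the boundary of the parameter space. To our knowledge, even the fundamental group in Corollary 1 had not been determined.

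We first open the gaps by an integral operator, and then imitate this operator by a system of thin highly conducting wires. The nonlocal effect of such wires was discovered by Fenchenko and Khruslov [11]. Camar-Eddine and Seppecher [12] used it to approximate general Dirichlet forms in dimension three. In the case d) we also use the classical imitation of a potential by small holes, see [13]. We need these approximations with parameters and in a relative form, and prove them below.

## 2. Families of Quadratic Forms

Let $P$ be a closed disc of any dimension (possibly a point). Everything will follow from the next statement.

**Theorem 3.** *Let $x:P\to\mathcal X$ be a continuous map with $x(\partial P)\subset\mathcal X_I$, and let $F_1,\dots,F_m$ be bundles over $P$ extending the bundles $x^*E_j$ from $\partial P$. Then $x$ is homotopic rel $\partial P$ to a map $x':P\to\mathcal X_I$ for which there are isomorphisms $F_j\cong x'^*E_j$ equal to the identity over $\partial P$.*

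We fix $x$ and $F_j$. The objects below depend continuously on $p\in P$, and all estimates are uniform in $p$. We usually omit $p$ from the notation. Gradients and integrals refer to the metric $g=g_p$ of the problem $x(p)$.

### 2.1. Admissible pairs

Let $\psi$ be the positive ground state of $x(p)$, with $\int\psi^2=1$. The substitution $v=\psi u$ turns (1.1) into the eigenvalue problem for the forms

$$Q_0(u)=\int\psi^2|\nabla u|^2,\qquad R_0(u)=\int\psi^2u^2 \tag{2.1}$$

on $\mathcal H=\psi^{-1}H^1_0(M)$, and subtracts $\lambda_0$ from the spectrum. (For closed $M$, $H^1_0=H^1$.) By the Hopf lemma, $\psi$ vanishes on $\partial M$ exactly to first order. Hence $\mathcal H$ does not depend on $p$ and contains $C^\infty(M)$, and the eigenfunctions $u$ are smooth up to the boundary. Fix a Hilbert norm $\|\cdot\|$ on $\mathcal H$ equivalent to $(Q_0+R_0)^{1/2}$.

A *pair* is a norm-continuous family of quadratic forms $Q\ge0$, $R>0$ on $\mathcal H$ such that $R$ is compact and $Q+R$ is equivalent to $\|\cdot\|^2$. Its eigenvalues $\lambda_0\le\lambda_1\le\cdots$ are the minimax values of $Q/R$.

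**Definition 1.** A pair is *admissible* if it coincides with $(Q_0,R_0)$ over $\partial P$, satisfies $\lambda_k<\lambda_{k+1}$ over $P$ for all $k\in I\cup\{0\}$, and its eigenbundles $E_1,\dots,E_m$ are isomorphic to $F_1,\dots,F_m$ by isomorphisms equal to the identity over $\partial P$.

For an admissible pair $(Q,R)$, let $E_0$ be the ground state line, and put $E=E_0\oplus\dots\oplus E_m$.

**Definition 2.** A pair $(Q',R')$ is an *$\varepsilon$-approximation* of $(Q,R)$ if they coincide over $\partial P$ and

i) $\lambda_i'\ge\lambda_i-\varepsilon$ for $i\le k_m+1$;

ii) there is a continuous family of linear maps $J:E\to\mathcal H$ such that for all $\varphi\in E$ with $R(\varphi)=1$

$$Q'(J\varphi)\le Q(\varphi)+\varepsilon,\qquad |R'(J\varphi)-1|\le\varepsilon,\qquad R(J\varphi-\varphi)\le\varepsilon .$$

**Lemma 1.** *For sufficiently small $\varepsilon$, any $\varepsilon$-approximation of a given admissible pair is admissible.*

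*Proof.* By ii) and the minimax principle, $\lambda_i'\le\lambda_i+O(\varepsilon)$ for $i\le k_m$. Together with i), this bounds the required gaps from below.

Let $k=k_j$, $0\le j\le m$, and $W=J(E_0\oplus\dots\oplus E_j)$. Denote by $a_i$ the squared $R'$-length of the orthogonal projection to $W$ of the $i$-th normalized eigenfunction of $(Q',R')$. Then $0\le a_i\le1$ and $\sum a_i=k+1$. The trace of $Q'$ on $W$ equals

$$\sum_i a_i\lambda_i'\ \ge\ \sum_{i\le k}\lambda_i'+(\lambda_{k+1}'-\lambda_k')\sum_{i>k}a_i .$$

By ii) and i), this trace is at most $\sum_{i\le k}\lambda_i'+O(\varepsilon)$. Thus $W$ makes an angle $O(\sqrt\varepsilon)$ with $E_0'\oplus\dots\oplus E_j'$. As $J$ is almost isometric, the same is true for $J(E_j)$ and $E_j'$.

So $J$, followed by the orthogonal projection, is an isomorphism $E_j\to E_j'$. Over $\partial P$ it is close to the identity, and can be made equal to it by a correction in a collar. □

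**Remark.** By the minimax principle, i) holds with $\varepsilon=O(\delta)$ whenever

$$Q'\ge Q-\delta\|\cdot\|^2,\qquad R'\le R+\delta\|\cdot\|^2. \tag{2.2}$$

In particular, perturbations which are small in norm and vanish over $\partial P$ preserve admissibility (take $J\varphi=\varphi$). Also, since $R_0$ is compact, the form $\int_{M\setminus Z}\psi^2u^2$ is arbitrarily small in norm if $Z$ is a sufficiently large compact subset of the interior of $M$. For closed $M$ we always take $Z=M$.

### 2.2. Nets of balls

Fix an auxiliary metric $g_*$, a compact set $Z$ in the interior of $M$, a small $\theta>0$, and then a small $h>0$. Choose a maximal $h$-separated set $\{x_i\}$ in $Z$; it has $O(h^{-n})$ points. Divide $Z$ into measurable sets $Z_i$ contained in the balls $\widehat B_i$ of radius $h$ around $x_i$.

Let $B_i$ be the closed ball of radius $\theta h$ around $x_i$, and let $u_i$ be the mean value of $u$ on $B_i$. The doubled balls $2B_i$ are disjoint, and the balls $\widehat B_i$ overlap with bounded multiplicity. By the Poincaré inequality,

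$$\sum_i\int_{\widehat B_i}|u-u_i|^2\le C_\theta h^2\|u\|^2. \tag{2.3}$$

Consequently, for any fixed bounded function $\nu$,

$$\Big|\int_Z\nu u^2-\sum_i u_i^2\int_{Z_i}\nu\,\Big|\le C_\theta h\|u\|^2. \tag{2.4}$$

Take smooth cutoff functions $\chi_i$ supported in $2B_i$ and equal to 1 on $B_i$, with $|\nabla\chi_i|\le C/(\theta h)$. For smooth $\varphi$ put

$$S\varphi=\varphi+\sum_i\chi_i(\varphi_i-\varphi).$$

This function equals the constant $\varphi_i$ on $B_i$. The difference $S\varphi-\varphi$ has $C^1$-norm at most $C\|\varphi\|_{C^1}$, and its support has volume $O(\theta^n)$. Therefore

$$\|S\varphi-\varphi\|^2\le C\theta^n\|\varphi\|_{C^1}^2, \tag{2.5}$$

with $C$ independent of $\theta$ and $h$. The same estimates hold if the balls $B_i$ and the means $u_i$ are defined by $g_p$ instead of $g_*$. This version will be used only in § 5.

## 3. The Model Example

Here we describe the spaces of abstract operators and deduce the results of § 1 from Theorem 3.

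Define $\mathcal O_I\subset\mathcal O$ by the presence of gaps with numbers in $I$. Let $Fl_I$ be the space of collections of mutually orthogonal subspaces of dimensions $d_1,\dots,d_m$ in $\ell^2$. It is the quotient of a contractible Stiefel manifold by $\prod O(d_j)$, and so is a model of $\prod BO(d_j)$.

**Lemma 2.** *The map $\mathcal O_I\to Fl_I$ defined by the eigenspaces is a weak homotopy equivalence.*

Indeed, the action of the orthogonal group makes it a locally trivial bundle. Its fibre consists of block diagonal operators in which the least eigenvalue of each finite block exceeds the greatest eigenvalue of the next block. This set is convex. □

Identify all spaces $L^2(M,g)$ with the space of half-densities. The ground state is a positive unit vector. We move it to a fixed positive unit vector by the rotation in the plane of these two vectors, and identify the orthogonal complement of the fixed vector with $\ell^2$. This defines the continuous map $\mathcal X\to\mathcal O$ of § 1. The preimage of $\mathcal O_I$ is $\mathcal X_I$.

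*Proof of Theorem 1.* Two maps $P\to Fl_I$ which coincide on $\partial P$ are homotopic rel $\partial P$ if their bundles are isomorphic by isomorphisms equal to the identity over $\partial P$. Thus, by Theorem 3, any lifting over $\partial P$ of a map $P\to\mathcal X\times Fl_I$ to $\mathcal X_I$ extends over $P$ up to homotopy rel $\partial P$. This is the lifting criterion for a weak homotopy equivalence. □

*Proof of Theorem 2.* The two spaces have finite open covers by corresponding sets $\mathcal X_I$ and $\mathcal X\times\mathcal O_I$. Since $\mathcal X_I\cap\mathcal X_{I'}=\mathcal X_{I\cup I'}$, Theorem 1 and Lemma 2 show that our map is a weak equivalence on all intersections of these sets. Hence it is one on their union, see [14], Corollary 4K.2. □

*Proof of Corollary 2.* The case $k=2$ is contained in Corollary 1, so let $k\ge3$. By Theorem 2 we can replace $\mathcal X$ by $\mathcal O$.

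Embed the cone of positive $N\times N$ matrices in $\mathcal O$ by appending the eigenvalues $\mu/2,\mu/4,\dots$, where $\mu$ is the least eigenvalue of the matrix. By the argument of Lemma 2, this embedding is arbitrarily highly connected, for large $N$, on each of the sets defined by $I\subset\{1,\dots,k-1\}$. The same then holds on their union, so it suffices to consider matrices.

In the cone of matrices, $\Sigma$ is a closed semialgebraic set of codimension $c$, and its complement is $(c-2)$-connected. Outside a set of codimension $c+k+1$, $\Sigma$ is a manifold homotopy equivalent to the Grassmannian $G_k(\mathbf R^N)$. Its normal bundle consists of the traceless symmetric operators on the tautological $k$-plane. The group $O(k)$ acts on these operators with determinant $\det^{k+1}$, so this bundle is orientable exactly for odd $k$. It remains to apply the Thom and Hurewicz isomorphisms. □

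## 4. Spaces of Metrics and Potentials

In this section we prove Theorem 3 in the cases a)–c). We construct three admissible pairs in succession, the last of which comes from a family in $\mathcal X$. The construction applies to any family of metrics and potentials, and will be used in the case d) as well.

### 4.1. A nonlocal pair

**Proposition 2.** *There are a compact set $Z$ in the interior of $M$ and a continuous symmetric kernel $K\ge0$, supported in $Z\times Z$ and vanishing over $\partial P$, such that the pair $(Q_0+\mathcal K,R_0)$ is admissible, where*

$$\mathcal K(u)=\iint K(y,z)\,(u(y)-u(z))^2\,\psi^2(y)\psi^2(z). \tag{4.1}$$

*Proof.* Let $L$ be the operator of the pair (2.1) on the orthogonal complement $1^\perp$ of the constants in $L^2(\psi^2)$.

Over $\partial P$ the bundle $F=\bigoplus F_j$ is embedded in $C^\infty(M)\cap1^\perp$. This space is infinite-dimensional, so by general position the embedding extends over $P$. Orthogonalizing, we may assume that the $F_j$ are mutually orthogonal subbundles of it. Let $\Pi$ be the orthogonal projection onto $F$.

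Choose continuous functions $0=\mu_0<\mu_1<\dots<\mu_m$ on $P$ such that over $\partial P$ the number $\mu_j$, $j\geq1$, lies in the gap of $L$ following $F_j$. Extend $L|_{F_j}$ from $\partial P$ to a family of symmetric operators $A_j$ on $F_j$ with spectra in $(\mu_{j-1},\mu_j)$. Both choices are possible because the conditions are open and convex.

Let $f(\lambda)=\max(C-\lambda,0)$, where $C>\max\mu_m$, so that $L+f(L)\ge C$. In some neighborhood of $\partial P$, the compression of $L$ to $F^\perp$ has spectrum above $\mu_m$. Take $t:P\to[0,1]$ equal to 0 on $\partial P$ and to 1 outside this neighborhood, and put

$$L'=\Big(\bigoplus A_j\Big)\Pi+(1-\Pi)\big(L+tf(L)\big)(1-\Pi).$$

This operator has the required gaps, and its eigenbundles are exactly $F_j$. The difference $T=L'-L$ is a norm-continuous family of symmetric operators of finite rank, vanishing over $\partial P$. Extend it by $T1=0$. Then the pair $(Q_0+\langle T\cdot,\cdot\rangle,R_0)$ is admissible.

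By the Remark in § 2.1, we can replace $T$ by its compression to a sufficiently large fixed finite-dimensional subspace of $C^\infty(M)$ containing the constants. Now $T$ has a kernel $T(y,z)$ continuous in $(p,y,z)$, and still $T1=0$. Put $b=\max_{y,z}|T(y,z)|$ and $K=(b-T)/2\geq0$. Expanding the square in (4.1), we get

$$\mathcal K(u)=\langle Tu,u\rangle+bR_0(u)\qquad\text{for }u\in1^\perp .$$

Also, $\mathcal K$ does not change when a constant is added to $u$. So the term with $b$ only shifts all positive eigenvalues by $b$, and $(Q_0+\mathcal K,R_0)$ is admissible.

Finally, multiply $K$ by $\chi(y)\chi(z)$, where the cutoff function $\chi$ is supported in the interior and equals 1 on a sufficiently large compact set. By the same Remark, this preserves admissibility. □

### 4.2. Wires

**Proposition 3.** *There is a family of smooth functions $\tau\ge0$, supported in a compact subset of the interior of $M$ and vanishing over $\partial P$, such that the pair*

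$$\Big(\int(\psi^2+\tau)|\nabla u|^2,\ \int\psi^2u^2\Big) \tag{4.7}$$

*is admissible.*

*Proof.* Take the net of § 2.2 and put

$$D(u)=\sum_{i<j}c_{ij}(u_i-u_j)^2,\qquad c_{ij}=2\iint_{Z_i\times Z_j}K(y,z)\,\psi^2(y)\psi^2(z).$$

This is the value of $\mathcal K$ on the step function equal to $u_i$ on $Z_i$. By (2.3),

$$|D(u)-\mathcal K(u)|\le C_\theta h\|u\|^2. \tag{4.2}$$

The numbers $c_{ij}$ are nonnegative and vanish over $\partial P$. We imitate each term of $D$ by one wire.

*The arcs.* Fix a small $\eta>0$. Since $n\ge3$, there are pairwise disjoint smooth arcs $\gamma_{ij}$ in the interior of $M$, going from an interior point of $B_i$ to an interior point of $B_j$ and avoiding the other balls. They do not depend on $p$. Let $\ell$ be the $g_p$-length of such an arc and $s$ its natural parameter. We choose the arc so that, for all $p$, it meets $B_i$ only for $s<\eta\ell$, and $B_j$ only for $s>(1-\eta)\ell$.

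Prolong the arc slightly and take Fermi coordinates $(s,y)$, $y\in\mathbf R^{n-1}$, for the metric $g_p$. In these coordinates the metric is Euclidean up to $O(|y|)$. Let $a_{ij}=a(s/\ell)$, where $a$ is smooth, equals 0 to the left of $2\eta$ and 1 to the right of $1-2\eta$, and $|a'|\le1+C\eta$. In a small neighborhood of the arc, $a_{ij}=0$ on $B_i$ and $a_{ij}=1$ on $B_j$. We take these neighborhoods disjoint from one another and from the other balls.

*The test functions.* An arc has codimension at least 2, and hence zero capacity. So there are smooth cutoff functions $\zeta_{ij}$, supported in these neighborhoods and equal to 1 near $\gamma_{ij}$, with arbitrarily small $H^1$-norms. For smooth $\varphi$ put

$$J\varphi=S\varphi+\sum_{i<j}\zeta_{ij}\big(\varphi_i+(\varphi_j-\varphi_i)a_{ij}-S\varphi\big).$$

Fix the $\zeta_{ij}$ so that

$$\|J\varphi-S\varphi\|\le\eta\|\varphi\|_{C^1}. \tag{4.3}$$

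The function $J\varphi$ is constant on every ball $B_i$, and equals $\varphi_i+(\varphi_j-\varphi_i)a_{ij}$ near $\gamma_{ij}$.

*The weights.* Let $W$ be the tube $\{0\le s\le\ell,\ |y|\le r\}$. Take $r$ so small that $\zeta_{ij}=1$ on $W$ and the end discs of $W$ lie inside $B_i$ and $B_j$. Let $A_r$ be the volume of the Euclidean $(n-1)$-disc of radius $r$, and put

$$w_{ij}=\frac{\ell}{A_r}\,\mathbf 1_W+\Lambda\,\mathbf 1_{B_i\cup B_j}.$$

Denote by $u^-,u^+$ the means of $u$ on the end discs with respect to $dy$. The Cauchy inequality along the lines $y=\mathrm{const}$ gives

$$(u^+-u^-)^2\le(1+O(r))\frac{\ell}{A_r}\int_W|\nabla u|^2.$$

The trace and Poincaré inequalities give

$$(u^--u_i)^2+(u^+-u_j)^2\le C_r\int_{B_i\cup B_j}|\nabla u|^2.$$

Choosing first $r$ small and then $\Lambda$ large, we obtain

$$\int w_{ij}|\nabla u|^2\ge(1-\eta)(u_i-u_j)^2\qquad\text{for all }u\in\mathcal H. \tag{4.5}$$

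On the test functions the term with $\Lambda$ vanishes, so for small $r$

$$\int w_{ij}|\nabla J\varphi|^2\le(1+C\eta)(\varphi_i-\varphi_j)^2. \tag{4.6}$$

The function $w_{ij}$ is upper semicontinuous on $P\times M$ and $L^1$-continuous in $p$. A partition of unity on $P$ therefore gives a continuous family of smooth functions $\tilde w_{ij}\ge w_{ij}$, supported in the interior and arbitrarily close to $w_{ij}$ in $L^1$. Put $\tau=\sum c_{ij}\tilde w_{ij}$. The operator $J$ is already fixed and is bounded in the $C^1$-norm. Hence, by (4.5) and (4.6), we can achieve

$$\int\tau|\nabla u|^2\ge(1-\eta)D(u),\qquad \int\tau|\nabla J\varphi|^2\le(1+C\eta)D(\varphi)+\eta\|\varphi\|^2_{C^1}.$$

*The choice of parameters.* Fix $\varepsilon>0$, and let $E$ be the bundle of § 2.1 for the pair $(Q_0+\mathcal K,R_0)$. First choose a finite-dimensional subspace of $C^\infty(M)$ such that the orthogonal projection $\Gamma$ of $\mathcal H$ onto it is sufficiently close to the identity on $E$. The $C^1$-norms of $\Gamma\varphi$ are then bounded for unit vectors $\varphi\in E$. Next choose $\theta$, $h$ and $\eta$ small, in this order.

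The first of the last two inequalities and (4.2) give (2.2). The second one, together with (2.5), (4.2) and (4.3), gives condition ii) for the map $J\Gamma$. Thus (4.7) is an $\varepsilon$-approximation of $(Q_0+\mathcal K,R_0)$, and Lemma 1 applies. □

### 4.3. Masses

The conductivity $\sigma=\psi^2+\tau$ and the density $\rho=\psi^2$ in (4.7) are not yet related as they must be for a problem of $\mathcal X$.

**Proposition 4.** *Let $\alpha=1$, or let $M$ be closed and $\alpha=n/(n-2)$. There is an admissible pair*

$$\Big(\int\sigma'|\nabla u|^2,\ \kappa\int(\sigma')^\alpha u^2\Big), \tag{4.8}$$

*where $\kappa=\kappa(p)>0$, and $\sigma'-\psi^2$ is smooth, nonnegative, supported in a compact subset of the interior, and vanishes over $\partial P$.*

*Proof.* Denote the pair (4.7) by $(Q,R)$. Put

$$\kappa=\inf_M\rho/\sigma^\alpha,\qquad \nu=\rho-\kappa\sigma^\alpha .$$

Then $\kappa$ is positive and continuous, $0\le\nu\le\rho$, and $\nu=0$ over $\partial P$. We concentrate the excess mass $\nu$ in small balls.

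Take a new compact set $Z$ and a new net as in § 2.2. Let $\nu_i=\int_{Z_i}\nu=O(h^n)$. Choose smooth functions $0\le\beta_i\le C_\theta h^{-n}$ supported in $B_i$, with $\int\beta_i=1$. Define $\sigma'$ by

$$\kappa(\sigma')^\alpha=\kappa\sigma^\alpha+\sum_i\nu_i\beta_i,$$

and denote the resulting pair (4.8) by $(Q',R')$.

We have $\sigma'\ge\sigma$, with equality outside the balls. So $Q'\ge Q$ and $Q'(S\varphi)=Q(S\varphi)$. Further,

$$R'(u)-R(u)=\sum_i\nu_i\int\beta_iu^2-\int_Z\nu u^2-\int_{M\setminus Z}\nu u^2.$$

By (2.3) and (2.4), both $\sum\nu_i\int\beta_iu^2$ and $\int_Z\nu u^2$ differ from $\sum\nu_iu_i^2$ by at most $C_\theta h\|u\|^2$. The last integral is small in norm if $Z$ is large.

Choose $Z$, $\theta$ and $h$ in this order. The eigenfunctions of $(Q,R)$ are smooth, so by (2.2) and (2.5) we get an $\varepsilon$-approximation with $J=S$ and arbitrarily small $\varepsilon$. □

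*Proof of Theorem 3 in the cases a)–c).* In the cases a) and b), $\psi$ is constant on $M$. Take $\alpha=n/(n-2)$ and put

$$g'=(\sigma'/\psi^2)^{2/(n-2)}g.$$

The Dirichlet integral and the squared $L^2$-norm of $g'$ are constant multiples of the forms (4.8).

In the case c), take $\alpha=1$ and put

$$\psi'=\sqrt{\sigma'},\qquad V'=\lambda_0+\Delta_g\psi'/\psi', \tag{4.9}$$

where $\lambda_0$ is the lowest eigenvalue of $x(p)$. This potential equals $V$ near $\partial M$, and so is smooth. The substitution $v=\psi'u$ identifies the problem for $V'$ with (4.8), up to a shift and a scaling of the spectrum.

In all three cases the new family has the required gaps and eigenbundles, and coincides with $x$ over $\partial P$. It is homotopic to $x$ rel $\partial P$ since $\mathcal X$ is convex. □

## 5. Proof of Theorem 3 for Domains

Let $x(p)=f_p$ be a family of embeddings, so that the metrics $g_p$ are flat. In this section we use § 2 with $\mathcal H=H_0^1(M)$ and with the initial pair $(\int|\nabla v|^2,\int v^2)$ in place of (2.1). Lemma 1 remains valid, with the same proof, if the approximating pair is defined on the subspaces $H^1_0(M_p)$ for a continuous family of smooth domains $M_p\subset M$, and $J$ takes values in these subspaces.

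Formula (4.9) gives potentials $V$, vanishing over $\partial P$, for which $-\Delta_g+V$ has the required gaps and eigenbundles. Adding the constant $\max_M|V|$, we make $V\ge0$. The pair

$$Q(v)=\int\big(|\nabla v|^2+Vv^2\big),\qquad R(v)=\int v^2 \tag{5.1}$$

is then admissible. By the Remark in § 2.1, we may cut $V$ off so that it is supported in a compact subset $Z$ of the interior and vanishes for $p$ near $\partial P$. We now replace $V$ by holes.

### 5.1. The holes

Take the net of § 2.2, with balls $B_i$ round in the metric $g_p$. Put $q_i=\int_{Z_i}V=O(h^n)$. Let $H_i\subset B_i$ be the concentric ball whose capacity relative to $B_i$ equals $q_i$. Its radius $r_i$ is given by

$$\frac{(n-2)\,|S^{n-1}|}{r_i^{2-n}-(\theta h)^{2-n}}=q_i. \tag{5.2}$$

If $q_i=0$, then $r_i=0$ and $H_i$ is empty. The radius is continuous in $p$, and $r_i=O(h^{n/(n-2)})=o(h)$.

**Lemma 3.** *For fixed $\varepsilon$ and $\theta$ and all sufficiently small $h$, the Dirichlet eigenvalues of any subdomain of $M$ disjoint from all $H_i$ satisfy condition i) with respect to (5.1).*

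*Proof.* Let $v\in H^1_0(M)$ vanish on the holes. Replace it in each $B_i$ by the harmonic function with the same boundary values, and denote the result by $\tilde v$. Then

$$\int|\nabla v|^2=\int|\nabla\tilde v|^2+\sum_i\int_{B_i}|\nabla(\tilde v-v)|^2.$$

The function $\tilde v-v$ vanishes on $\partial B_i$. By the mean value property, its mean on $\partial H_i$ is $\tilde v_i$. Averaging over spheres does not increase the Dirichlet integral, so the $i$-th summand is at least $q_i\tilde v_i^2$. By (2.4),

$$\int|\nabla v|^2\ge Q(\tilde v)-C_\theta h\|\tilde v\|^2.$$

Also, $\|v-\tilde v\|_{L^2}\le Ch\|\nabla v\|_{L^2}$. Thus the linear map $v\mapsto\tilde v$ is almost isometric in $L^2$ on the span of the eigenfunctions of the subdomain with eigenvalues at most $\lambda_{k_m+1}$. The minimax principle gives the assertion. □

Fix a small $\eta>0$. Let $\omega$ be the function equal to 0 on the enlarged holes $(1+\eta)H_i$, equal to 1 outside the balls $B_i$, and harmonic in between. (If $r_i=0$, then $\omega=1$ on $B_i$.) It depends continuously on $p$ in $H^1$. Since $S\varphi$ is constant on each $B_i$, formula (5.2) implies

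$$\int|\nabla(\omega S\varphi)|^2\le\int|\nabla S\varphi|^2+(1+C\eta)\sum_iq_i\varphi_i^2.$$

Moreover, $\int(1-\omega)^2=O(\theta^n)$. Choose $\theta$, $h$ and $\eta$ small, in this order. By (2.4) and (2.5), the map $\varphi\mapsto\omega S\varphi$ then satisfies the inequalities ii), with $\varepsilon/2$, for the forms $Q'=\int|\nabla v|^2$ and $R'=R$.

### 5.2. The embeddings

It remains to create the holes by an isotopy. Join the points $x_i$ to $\partial M$ by disjoint smooth arcs transversal to $\partial M$. These arcs have zero capacity, so there are smooth functions $0\le\zeta\le1$, equal to 1 near the arcs, with arbitrarily small $H^1$-norms.

The functions $\omega S\varphi$, for $p\in P$ and unit vectors $\varphi\in E$, are uniformly bounded and form a compact subset of $H^1_0(M)$. Hence we can fix $\zeta$ so that

$$J\varphi=(1-\zeta)\,\omega\, S\varphi$$

satisfies the inequalities ii) with $\varepsilon$. Let $U$ be an open neighborhood of the arcs on which $\zeta=1$.

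Take a vector field supported in $U$ which is nonzero along the arcs and directed along them towards the points $x_i$, and which points inward or vanishes at each point of $\partial M$. Its flow, suitably rescaled, is an isotopy of embeddings $\Phi_t:M\to M$ such that $\Phi_1(M)$ contains none of the $x_i$. For some $r_0>0$ and all $p$, this image misses the closed $g_p$-balls of radius $r_0$ around the $x_i$. Choose a continuous function $t:P\to[0,1]$ equal to 0 on $\partial P$ and to 1 wherever $V\not\equiv0$.

In Euclidean coordinates $y$ centered at $x_i$, consider the field $\chi(|y|/r_i)\,y\cdot\partial_y$, where the cutoff function $\chi$ equals 1 on $[0,1]$ and is supported in $[0,1+\eta)$. For each $i$ with $r_i>r_0$, apply its flow for the time $\log(r_i/r_0)$. This expands the ball of radius $r_0$ onto $H_i$. We get a continuous family of diffeomorphisms $\Psi_p$ of $M$. Put

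$$f_p'=f_p\circ\Psi_p\circ\Phi_{t(p)},\qquad M_p=\Psi_p\Phi_{t(p)}(M).$$

The domain $f'_p(M)$ is isometric to $(M_p,g_p)$. It misses all holes, so i) holds by Lemma 3. The functions $J\varphi$ vanish on $\partial M$, on $U$ and on the enlarged holes. Outside $U$ and the enlarged holes, both $\Phi_t$ and $\Psi_p$ are the identity. Hence $J\varphi\in H_0^1(M_p)$, and ii) holds too.

By Lemma 1, the family $f'$ has the required gaps and eigenbundles. Decreasing the times of all flows to zero, we obtain a homotopy from $f'$ to $f$ which is constant on $\partial P$. This completes the proof of Theorem 3, and hence of Theorems 1 and 2. □
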